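\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem}

\begin{document}

\title{Small Deviations of Sums of $k$-wise Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige's inequality, in its recently proved sharp form, concerns a sum $X$ of nonnegative independent random variables with means at most $1$. It states that
\[\Pr[X<\E[X]+\delta]\ge\min\{\delta/(1+\delta),\,1/e\}.\]
We show that bounded independence is enough. For every sufficiently large odd $k$, the optimal bound under $k$-wise independence is obtained by replacing $1/e$ with $\sum_{j\le k}(-1)^j/j!$. More generally, for such $k$ we find the exact minimum for every $\delta$ and every list of means, which contains Samuels' inequality as a special case. At the other end, $4$-wise independence already gives $\Pr[X<\E[X]+1/3]\ge 1/6$, and neither the $4$ nor the $1/6$ can be improved.
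\end{abstract}

\section{Introduction}

\subsection{A Small Deviation Inequality}
Let $X_1,\ldots,X_n$ be nonnegative random variables with means $\mu_1,\ldots,\mu_n$, let $X$ be their sum, and let $\delta>0$. We look for lower bounds on
\begin{equation}\label{prob}
\Pr[X<\E[X]+\delta].
\end{equation}
For independent variables with $\mu_i\le1$ and $\delta=1$, Feige \cite{feige} proved the bound $1/13$ and conjectured $1/e$. The constant was raised to $1/8$ by He, Zhang, and Zhang \cite{hzz}, to $7/50$ by Garnett \cite{garnett}, and to $.1798$ by Guo, He, Ling, and Liu \cite{ghll}. The conjecture was proved in 2026 by Fu et al.\ \cite{fu} and by Nie and Wei \cite{nw}, using a theorem of Vlassis and Thomas \cite{vt}.

Ling \cite{ling} then settled the more general conjecture of Samuels \cite{samuels}. If $\mu_1\ge\cdots\ge\mu_n$ and $D_j=\delta+\mu_1+\cdots+\mu_j$, then the minimum of (\ref{prob}) over independent variables is
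\begin{equation}\label{sam}
\min_{1\le j\le n}\ \prod_{i=1}^j\left(1-\frac{\mu_i}{D_j}\right).
\end{equation}
Han and Nie \cite{hn} refined this bound and described the cases of equality; see also \cite{ms}.

With full independence, then, the constants are final, and what can still be improved is the hypothesis. A collection is \emph{$k$-wise independent} if any $k$ or fewer of its members are independent. Let $\alpha_k(\delta)$ be the infimum of (\ref{prob}) over all $n$ and all nonnegative $k$-wise independent collections with means at most $1$. Garnett \cite{garnett} showed that $\alpha_3(\delta)=0$. He also proved the bound $1/6$ for $k=4$ and $\delta=1/3$ under the additional assumption $|X_i-\mu_i|\le1$. For unbounded variables, all of the proofs above use full independence, and we know of no earlier proof that $\alpha_k(1)>0$ for any fixed $k$.

\subsection{Our Results}
Write $e_j$ for the $j$th elementary symmetric polynomial, and set
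\[b_k(q)=\sum_{j=0}^k(-1)^je_j(q),\qquad d_k=\sum_{j=0}^k\frac{(-1)^j}{j!}.\]
Our main theorem, proved in Section \ref{mainsec}, solves Samuels' problem under bounded independence.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that the following holds for every odd $k\ge k_0$. Let $X_1,\ldots,X_n$ be nonnegative and $k$-wise independent, with means $\mu_1\ge\cdots\ge\mu_n$, and let $\delta>0$. Then
\begin{equation}\label{mainineq}
\Pr[X<\E[X]+\delta]\ge\min_{1\le j\le n}b_k\left(\frac{\mu_1}{D_j},\ldots,\frac{\mu_j}{D_j}\right).
\end{equation}
Equality is attained for every choice of $n$, the means, and $\delta$.
\end{theorem}

For independent variables we may take $k\ge n$, and the right side becomes (\ref{sam}). The point is that $k_0$ does not depend on $n$, the means, or $\delta$. Results saying that bounded independence fools threshold functions, such as \cite{dgjsv}, come with an additive error, whereas (\ref{mainineq}) is exact. In Feige's setting it takes the following form.

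\begin{theorem}\label{feigek}
For every sufficiently large odd $k$ and every $\delta>0$,
\[\alpha_k(\delta)=\alpha_{k+1}(\delta)=\min\left\{\frac{\delta}{1+\delta},\,d_k\right\}.\]
\end{theorem}

Thus giving up full independence costs less than $1/(k+1)!$, and for $\delta\le1/2$ it costs nothing. In Section \ref{setup} we treat the smallest $k$ for which a bound is possible.

\begin{theorem}\label{four}
Let $X_1,\ldots,X_n$ be nonnegative and $4$-wise independent, with $\E[X_i]\le1$ for each $i$. Then
\[\Pr[X<\E[X]+1/3]\ge\frac16.\]
\end{theorem}

Compared with the main theorem of \cite{garnett}, this has a larger constant, a smaller deviation, and a weaker hypothesis. It also removes the boundedness assumption from the $4$-wise result there. For $k=4$, the optimality of $1/6$ is due to Garnett \cite{thesis}, who left open whether the deviation can be lowered to $1/5$ \cite{garnett}. Section \ref{examples} contains the following.

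\begin{theorem}\label{upper}
For every $\delta>0$ we have $\alpha_7(\delta)\le1/6$. Hence $\alpha_k(\delta)=1/6$ for $4\le k\le7$ and $\delta\ge1/3$. On the other hand, $\alpha_4(1/5)\le.16611<1/6$, even if we require $|X_i-\mu_i|\le1$.
\end{theorem}

Two things are left open. Our $k_0$ comes from a compactness argument and is not explicit, so we do not determine $\alpha_k$ for $8\le k<k_0$. (The formula of Theorem \ref{feigek} is false for $k=41$; see Section \ref{gauss}.) We also do not find the least $\delta$ with $\alpha_4(\delta)=1/6$, which lies between $1/5$ and $1/3$.

\section{Setup}\label{setup}

\subsection{A Moment Problem}
Suppose $F$ is a sum of integrable functions, each depending on at most $k$ of the $X_i$. Under $k$-wise independence, $\E[F]$ is the same as under full independence. If $F$ lies below the indicator of an event, we obtain a lower bound on the probability of that event. For example, if $N$ counts how many of some $k$-wise independent events occur, and these have probabilities $q_i$, then we have Bonferroni's inequality
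\begin{equation}\label{bonf}
\Pr[N=0]\ge b_k(q)\qquad(k\text{ odd}).
\end{equation}
We will also use repeatedly that after conditioning on $l$ of the variables, the others are $(k-l)$-wise independent and have unchanged marginals.

The bounds in \cite{hzz,garnett} take $F$ to be a quartic in the sum, and deal with large values separately by conditioning. We instead put the large values into $F$ through a linear term.

\subsection{The Function $F$}
Assume the hypotheses of Theorem \ref{four}. Fix $r>0$, and let $\xi_i=(X_i-\mu_i)/r$ and $\eta=1/(3r)$, so that $\xi_i\ge-3\eta$. Define
\[U_i=(\xi_i-\tfrac12)_+,\qquad U=\sum_iU_i,\qquad V=\eta-\sum_i\min\{\xi_i,\tfrac12\}.\]
The event $X<\E[X]+1/3$ is the event $V-U>0$. Let
\[F=\tfrac12(1+V)^2\left(\tfrac32(V-U)-V^2\right).\]
When $U=0$ this is $1-Q_1(-V)$, where $Q_1$ is the quartic of \cite{garnett}.

\begin{lemma}\label{minor}
$F\le\one_{\{V-U>0\}}$.
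\end{lemma}
\begin{proof}
If $V-U\le0$, then $F\le0$. In all cases $U\ge0$, and so
\[1-F\ge1-\tfrac12(1+V)^2(\tfrac32V-V^2)=\tfrac14(V-1)^2(2V^2+5V+4)\ge0.\qedhere\]
\end{proof}

To estimate $\E[F]$, put
\[u_i=\E[U_i],\qquad w=\eta+\sum_iu_i,\qquad Z_i=\min\{\xi_i,\tfrac12\}+u_i,\qquad s=\sum_i\E[Z_i^2].\]
The $Z_i$ have mean zero, $-3\eta\le Z_i\le\frac12+w$, and $V=w-\sum_iZ_i$. We have
\[2F=\tfrac32V+2V^2-\tfrac12V^3-V^4-\tfrac32U(1+V)^2.\]
By $4$-wise independence, $\sum_iZ_i$ has third moment $\sum_i\E[Z_i^3]$ and fourth moment at most $3s^2+\sum_i\E[Z_i^4]$. So the first four terms have expectation at least
\[\tfrac32w+2w^2-\tfrac12w^3-w^4+(2-\tfrac32w-6w^2)s-3s^2+\sum_i\E\left[Z_i^3(\tfrac12+4w-Z_i)\right].\]
The quantity inside the last expectation is nonnegative when $Z_i\ge0$. Otherwise it is at least $-3\eta(\frac12+4w+3\eta)Z_i^2$. For the fifth term, note that $Z_i=\frac12+u_i$ whenever $U_i>0$, so
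\[\E[U_i(1+V)^2]=u_i\left((\tfrac12+w-u_i)^2+s-\E[Z_i^2]\right)\le u_i\left((\tfrac12+w)^2+s\right).\]
Since $\sum_iu_i=w-\eta$, these estimates add up to
\begin{equation}\label{EF}
2\E[F]\ge\tfrac98w+\tfrac12w^2-2w^3-w^4+\tfrac32\eta(\tfrac12+w)^2+(2-x)s-3s^2,
\end{equation}
where $x=3w+6w^2+12\eta w+9\eta^2$.

\subsection{Proof of Theorem \ref{four}}
\begin{proof}
By Lemma \ref{minor}, it is enough to find $r$ with $2\E[F]\ge1/3$. The quantities $s$ and $x$ are continuous in $r$ and tend to $0$ as $r\to\infty$. At $r=1$ we have $w\ge\eta=1/3$, so $x\ge4$. We may therefore choose $r$ with $6s=2-x$. The last two terms of (\ref{EF}) then equal $(2-x)^2/12$.

Write $\eta=tw$ with $0<t\le1$. Expanding (\ref{EF}) gives
\[\frac8w\left(2\E[F]-\frac13\right)\ge(1+3t)-(6+20t+24t^2)w+(8+60t+36t^2)w^2+Kw^3,\]
where $K=16+96t+168t^2+144t^3+54t^4$. Since $w^3\ge w^2/4-w/64$ and $t\le1$, the right side is at least $A_0-A_1w+A_2w^2$, with
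\[A_0=1+3t,\quad A_1=\tfrac{25}4+\tfrac{43}2t+30t^2,\quad A_2=12+84t+78t^2+36t^3+\tfrac{27}2t^4.\]
This quadratic in $w$ is positive, because
\[4A_0A_2-A_1^2\ge8+211t+482t^2-210t^3-414t^4>0.\qedhere\]
\end{proof}

Applying the theorem to $\lceil1/(3\delta)\rceil$ independent copies of a collection and taking a union bound, we get $\alpha_4(\delta)\ge1/(6\lceil1/(3\delta)\rceil)$ for every $\delta>0$. This has the correct order as $\delta\to0$.

\section{Proof of Main Theorem}\label{mainsec}
The idea is that for large $k$, a counterexample to (\ref{mainineq}) would have marginals that are nearly extremal for (\ref{sam}). A stability lemma describes such marginals, and for them we can prove the inequality with no error term. We state four lemmas, deduce Theorems \ref{main} and \ref{feigek}, and then prove the lemmas. The examples attaining the bounds are in Section \ref{examples}.

\subsection{Lemmas}
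From now on $k\ge5$ is odd. Let
\[Y_i=X_i-\mu_i,\qquad H=\delta-\sum_iY_i,\qquad p=\Pr[H>0],\qquad\bar\mu=\max_i\mu_i.\]
For a vector $a$ with $0\le a_i\le\mu_i$, write $|a|=\sum_ia_i$ and $\Pi(a)=\prod_i\big(1-a_i/(\delta+|a|)\big)$. Minimizing over all such $a$, define
\[M_k=\min_ab_k\left(\frac a{\delta+|a|}\right),\qquad M=\min_a\Pi(a).\]
By (\ref{bonf}) and the obvious choices of $a$,
\begin{equation}\label{Mbounds}
M_k\le M\le e^{-|\mu|/(\delta+|\mu|)},\qquad M_k\le M\le\frac\delta{\delta+\bar\mu}.
\end{equation}

\begin{lemma}\label{corner}
$M_k$ equals the right side of (\ref{mainineq}).
\end{lemma}

A star on a random variable means that it is formed from independent variables with the same marginals. The \emph{scale} of a finite collection of mean-zero variables $\xi_i$ is $\E|\sum_i\xi_i^*|$. By Jensen's inequality, passing to a subcollection does not increase the scale.

\begin{lemma}\label{compare}
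There are an absolute constant $C$ and numbers $\epsilon_l\downarrow0$ with the following property. Let $S$ be the sum of $l$-wise independent mean-zero variables $\xi_i$ of scale $\rho>0$, where $l\ge3$. Then
\begin{itemize}
\item[(a)] $\sum_i\E[\min\{\xi_i^2/\rho,|\xi_i|\}]\le C\rho$, and $\E|S|\le C\rho$;
\item[(b)] $|\E[f(S)]-\E[f(S^*)]|\le\epsilon_l\rho$ for every $1$-Lipschitz $f$;
\item[(c)] if $L>0$ and $\xi_i\le L$ for every $i$, then $\E[(S-L)_+]\le C\rho\sqrt{\rho/L}$.
\end{itemize}
\end{lemma}

The other two lemmas concern a sequence of instances of the problem with $k\to\infty$. We suppress the index of the sequence. Asymptotic notation is uniform in $i$, and $c$ denotes positive constants that may depend on the sequence.

Given thresholds $\tau_i$, let $B_i=\{Y_i>\tau_i\}$ and $q_i=\Pr[B_i]$, which we require to be less than $1$. Let $\theta=\sum_iq_i$, let $N=\sum_i\one_{B_i}$, and define
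\[a_i=-\E[Y_i\mid B_i^c]\in[0,\mu_i],\qquad W_i=(Y_i+a_i)\one_{B_i^c},\qquad J_i=(Y_i+a_i)\one_{B_i}.\]
Then $\E[W_i]=0$ and $\E[J_i]=a_i$. With $D=\delta+|a|$ and $W=\sum_iW_i$, we have
\[H=D-W-\sum_iJ_i.\]
A superscript $(i)$ means that the $i$th term is left out of a sum. Let $\omega$ be the scale of the collection $(W_j)$, and $\omega_i$ the scale of $(W_j)_{j\ne i}$. We call the thresholds \emph{admissible} if for some fixed $0<\kappa\le1/10$,
\begin{itemize}
\item[(i)] $-(1-4\kappa)D\le W_i\le(1-\kappa/2)D$, and $J_i\ge(1-2\kappa)D$ on $B_i$;
\item[(ii)] $\omega/D\to0$ and $\sum_i|q_i-a_i/D|\to0$;
\item[(iii)] $\prod_i(1-q_i)\ge c$.
\end{itemize}

\begin{lemma}\label{local}
For admissible thresholds,
\[p\ge b_k(a/D)+(c\theta-o(1))\min_i\omega_i/D.\]
\end{lemma}

\begin{lemma}\label{stable}
Suppose that the $Y_i$ have scale $1$, and that $\delta$ and $\bar\mu$ are bounded. Suppose also that $H^*$ converges in law to $\hat H$, where $\Pr[\hat H>0]\le\liminf M$. Then along a subsequence there are admissible thresholds with $\theta\ge c$.
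\end{lemma}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{corner}, the inequality can be restated as follows.
\begin{restated}
If $k$ is odd and sufficiently large, then $p\ge M_k$ for every nonnegative $k$-wise independent collection and every $\delta>0$.
\end{restated}
\begin{proof}
Otherwise there is a sequence of instances with $k\to\infty$ and $p<M_k$. Let $\rho$ be the scale of the $Y_i$. It is positive, since $p<1$. Along a subsequence, one of three cases holds. In each, we may rescale all the variables together with $\delta$.

\medskip
\emph{Case 1}: $\delta/\rho$ and $\bar\mu/\rho$ are bounded.\\
Take $\rho=1$, and pass to a subsequence on which $H^*$ converges in law to some $\hat H$. By Lemma \ref{compare}(b), $H$ has the same limit. Hence $\Pr[\hat H>0]\le\liminf p\le\liminf M$. Lemmas \ref{stable} and \ref{local} now give $p\ge b_k(a/D)\ge M_k$ for late terms of a subsequence, a contradiction.

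\medskip
\emph{Case 2}: $\delta/\rho\to\infty$.\\
Take $\delta=1$. Lemma \ref{compare}(a) gives $p\to1$, and so $|\mu|\to0$ by (\ref{Mbounds}). Let $\tau_i=9/10$ for all $i$. Then $D\to1$ and $\theta\le\frac{10}9|a|\to0$. Since $W_i\ge-(\mu_i-a_i)$, we also have
\[\omega\le\sum_i\E|W_i|\le2\sum_i(\mu_i-a_i)\to0.\]
So the thresholds are admissible with $\kappa=1/10$, and $p\ge b_k(a/D)-o(\omega)$.

On the box $0\le a_i\le\mu_i$, every partial derivative of $b_k(a/(1+|a|))$ is $-1+o(1)$. Moving from $a$ to $\mu$ shows that
\[b_k(a/D)\ge M_k+\tfrac12\sum_i(\mu_i-a_i)\ge M_k+\omega/4.\]
Thus $p\ge M_k$ eventually, a contradiction.

\medskip
\emph{Case 3}: $\delta/\rho$ is bounded and $\bar\mu/\rho\to\infty$.\\
Take $\bar\mu=1$, so that $\rho,\delta\to0$. By (\ref{Mbounds}), it suffices to show $p\ge\delta/(1+\delta)$. Here the relevant rare events are downward jumps, so for this case only we redefine
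\[B_i=\{Y_i<-1/8\},\qquad a_i=\E[Y_i\mid B_i^c],\qquad W_i=(Y_i-a_i)\one_{B_i^c},\]
with $q_i,\theta,N,W,\omega$ formed from these as before.

Lemma \ref{compare}(a) gives $\theta\to0$. Since $Y_i\ge-1$, we have $0\le a_i\le q_i/(1-q_i)$ and $\E|Y_i-W_i|\le2q_i$. Hence $|a|\to0$ and $\omega\to0$, and eventually $W_i\ge-1/4$. Let $x=\delta-|a|$, which tends to $0$.

The variable $\sum_i\one_{B_i}/(1-q_i)$ has mean and variance both equal to $\sum_iq_i/(1-q_i)$, which is at least $|a|$. By Cauchy--Schwarz,
\begin{equation}\label{c3a}
\Pr[N\ge1]\ge\frac{|a|}{1+|a|}=\frac\delta{1+\delta}-x+o(|x|).
\end{equation}
Let $f(t)=\min\{1,2t_+\}$. Since $H\ge x-W+N/8$,
\[\one_{\{H>0\}}\ge\one_{\{N\ge1\}}+f(x-W)-\sum_i\one_{B_i}\left(f(x-W)+\one_{\{W\ge x+1/8\}}\right).\]
On $B_i$ we have $W=W^{(i)}$. Conditioning on $Y_i$ and using Lemma \ref{compare}(a), we see that the last sum has expectation $O(\theta(|x|+\omega))$. Lemma \ref{compare}(c), applied to the $-W_i$, gives
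\begin{equation}\label{c3b}
\E[f(x-W)]=2\E[(x-W)_+]-o(\omega)=x+\E|x-W|-o(\omega).
\end{equation}
Finally, $\E|x-W|\ge\max\{|x|,\frac12\E|W|\}$, and $\E|W|\ge(1-\epsilon_k)\omega$. Adding (\ref{c3a}) and (\ref{c3b}), we obtain
\[p\ge\frac\delta{1+\delta}+\max\{|x|,\omega/2\}-o(|x|+\omega).\]
This is eventually at least $\delta/(1+\delta)$, the last contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{feigek}}
\begin{proof}
The upper bounds are in Section \ref{bonfex}. For the lower bound, add constants to make every mean equal to $1$. Let $\beta_j=(1-1/(j+\delta))^j$ and $y=1/(j+\delta)$. Then
\begin{equation}\label{series}
-\log\beta_j=1+\sum_{l\ge1}\left(\frac1{l+1}-\frac\delta l\right)y^l.
\end{equation}
For $\delta\le2/3$ this is convex in $y$, so $\beta_j\ge\min\{\delta/(1+\delta),1/e\}$. Larger $\delta$ follow by monotonicity.

The $j$th term in (\ref{mainineq}) equals $\beta_j-\E[\phi(\Bin(j,y))]$, where $\phi(0)=0$ and $\phi(l)=\binom{l-1}k$ for $l\ge1$. If $j\le k$, the correction vanishes and we are done.

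Let $j>k$. The function $\phi$ is convex and nondecreasing, and a binomial variable is below the Poisson variable of the same mean in the convex order. As $jy\le1$, the correction is at most its value for a Poisson variable of mean $1$, namely $1/e-d_k$. If $\delta\ge.55$, then (\ref{series}) at $\delta=.55$ shows that $\beta_j\ge1/e$ once $k$ is large, so the term is at least $d_k$. If $\delta<.55$, the term is at least $(1-1/j)^j-(1/e-d_k)$. For large $k$ this exceeds $.36>\delta/(1+\delta)$.
\end{proof}

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{corner}}
\begin{proof}
Vary one coordinate of $a$, and let $a'$ be the vector of the others. In terms of $y=1/(\delta+|a|)$, the function being minimized is
\[g(y)=(\delta+|a'|)\,y\,b_{k-1}(ya')-e_k(ya').\]
Abbreviate $e_j=e_j(ya')$. Then $e_1\le1$ and $e_{j+1}\le e_j/(j+1)$, and
\[y^2g''(y)=(\delta+|a'|)\,y\sum_{j=1}^{k-1}(-1)^jj(j+1)e_j-k(k-1)e_k.\]
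The terms of the sum decrease in absolute value from $j=2$ on. So the sum is at most
\[-2e_1+6e_2-12e_3+20e_4\le-2(e_1-3e_2+3e_3).\]
If $P_l$ is the sum of the $l$th powers of the entries of $ya'$, then
\[e_1-3e_2+3e_3=\tfrac12e_1(1-e_1)(2-e_1)+\tfrac32(1-e_1)P_2+P_3\ge0.\]
Thus $g$ is concave, and any coordinate of a minimizer can be moved to one of its endpoints.

Order the means decreasingly. Among minimizers with $a_i=\mu_i$ on a set $I$ and $a_i=0$ elsewhere, choose one with $\sum_{i\in I}i$ least. Suppose $i\in I$ and $l\notin I$ with $l<i$. We can swap these two coordinates and then move coordinate $l$ to an endpoint, contradicting the choice of $I$. So $I$ is an initial segment. The empty segment gives the value $1$ and can be ignored.
\end{proof}

\subsubsection{Proof of Lemma \ref{compare}}
\begin{proof}
Take $\rho=1$. The first claim in (a) is a form of an estimate of Klass \cite{klass}; here is a short proof. Let $\Sigma=(\sum_i(\xi_i^*)^2)^{1/2}$. The Marcinkiewicz--Zygmund inequality says that $\E[\Sigma]\le C_0\E|S^*|=C_0$ for an absolute constant $C_0$. With probability at least $1/2$, independently of $\xi_i^*$, the other squares add up to at most $(2C_0)^2$. Hence
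\[C_0\ge\sum_i\E\left[\frac{(\xi_i^*)^2}\Sigma\right]\ge\frac12\sum_i\E\left[\frac{\xi_i^2}{|\xi_i|+2C_0}\right],\]
which proves the claim.

For $T\ge1$, let $\xi_i''=\xi_i\one_{\{|\xi_i|>T\}}$ and $S'=S-\sum_i\xi_i''$. By the claim,
\[\sum_i\E|\xi_i''|=O(1),\qquad\sum_i\Pr[\xi_i''\ne0]=O(1/T),\qquad\E[(S')^2]=O(T).\]
Taking $T=1$ gives $\E|S|=O(1)$, and then $\E|S'|=O(1)$ for every $T$. These bounds need only pairwise independence, and they hold for subcollections.

Let $f$ be $1$-Lipschitz with $f(0)=0$. Checking separately the cases where none, one, or several of the $\xi_i''$ are nonzero, we find
\[\Big|f(S)-f(S')-\sum_if(\xi_i'')\Big|\le2\sum_i\one_{\{\xi_i''\ne0\}}\Big(|S'|+\sum_{j\ne i}|\xi_j''|\Big).\]
When $\xi_i''\ne0$, the $i$th variable contributes nothing to $S'$. Conditioning on it gives
\begin{equation}\label{expand}
\E[f(S)]=\E[f(S')]+\sum_i\E[f(\xi_i'')]+O(1/T).
\end{equation}

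For (c), let $f(t)=(t-L)_+$, which is at most $t^2/(4L)$. The sum in (\ref{expand}) vanishes, so $\E[f(S)]=O(T/L+1/T)$. Take $T=\sqrt L$ if $L\ge1$, and use (a) if $L<1$.

For (b), the sum in (\ref{expand}) depends only on the marginals. So it suffices to show, for fixed $T$ and any sequence of collections with $l\to\infty$, that $\E[f(S')]-\E[f(S'^*)]\to0$ uniformly in $f$. The variable $S'^*$ has bounded mean, variance, and summands, so $\E[e^{|S'^*|}]$ is bounded. Along subsequences, it therefore converges with all its moments to a law that is determined by its moments. Since $S'$ has the same first $l$ moments, it has the same limit. The second moments are bounded, so the convergence is uniform over $1$-Lipschitz $f$.
\end{proof}

\subsubsection{Proof of Lemma \ref{local}}
\begin{proof}
Take $D=1$. Let $x_i=1-J_i$ and $\pi_i=\prod_{j\ne i}(1-q_j)$. Then $q_i-a_i=\E[x_i\one_{B_i}]$, and $\theta\le1+o(1)$ by (ii). Keeping only the outcomes with $N\le1$, we have
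\begin{equation}\label{three}
p\ge\Pr[N=0]-\Pr[W\ge1]+\sum_i\Pr[B_i,\ N^{(i)}=0,\ W^{(i)}<x_i].
\end{equation}
We estimate the three terms in turn.

The $i$th partial derivative of $b_k$ is $-b_{k-1}$, evaluated at the other coordinates. By (ii), it equals $-\pi_i+o(1)$ on the segment from $a$ to $q$. So (\ref{bonf}) gives
\begin{equation}\label{first}
\Pr[N=0]\ge b_k(a)-\sum_i\E\left[(\pi_ix_i+o(|x_i|))\one_{B_i}\right].
\end{equation}

For the second term, fix any $i$ and condition on $Y_i$. If $W_i\le\kappa/4$, then $W\ge1$ requires $W^{(i)}\ge1-\kappa/4$. This has probability $O(\omega_i^{3/2})$, by Lemma \ref{compare}(c) with $L=1-\kappa/2$. The event $W_i>\kappa/4$ has probability $O(\omega)$. On it we still need $W^{(i)}\ge\kappa/2$, which has conditional probability $O(\omega_i)$. Therefore
\begin{equation}\label{second}
\Pr[W\ge1]=o(\min_i\omega_i).
\end{equation}

For the third term, condition on a value of $Y_i$ for which $B_i$ occurs. Then $x=x_i$ is fixed, and $x\le2\kappa$. Let $K=1/(1-2\kappa)$ and $f(t)=\min\{1,Kt_+\}$. The conditional probability we want is at least the conditional expectation of
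\[\Phi=\one_{\{N^{(i)}=0\}}f(x-W^{(i)}).\]
We compare this with its value under full independence. Put $l=(k-1)/2$, and let $B_I=\bigcap_{j\in I}B_j$ for sets $I$ not containing $i$. Then
\[\Big|\one_{\{N^{(i)}=0\}}-\sum_{|I|<l}(-1)^{|I|}\one_{B_I}\Big|\le\sum_{|I|=l}\one_{B_I}.\]
On $B_I$ we have $W_j=0$ for all $j\in I$. Condition on the $Y_j$ with $j\in I$, and apply Lemma \ref{compare}(b) when $|I|<l$ and Lemma \ref{compare}(a) when $|I|=l$. It follows that passing to full independence changes the expectation of $\Phi$ by
\[O\left(e^\theta\epsilon_l\,\omega_i+\frac{\theta^l}{l!}(|x|+\omega_i)\right)=o(|x|+\omega_i).\]

Under full independence the expectation is $\pi_i\E[f(x-\tilde W)]$, where $\tilde W$ is a sum over $j\ne i$ of independent mean-zero variables, distributed as $W_j$ given $B_j^c$. Jensen's inequality and conditioning on $N^{(i)}=0$ give, respectively, the two bounds
\[\omega_i\le\E|\tilde W|\le\omega_i/\pi_i.\]
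By (i) and Lemma \ref{compare}(c),
\[\E[(x-\tilde W-1/K)_+]\le\E[(-\tilde W-(1-4\kappa))_+]=o(\omega_i).\]
Since $Kt_+\ge t+(K-1)|t|$, we get
\begin{align*}
\E[f(x-\tilde W)]&\ge x+(K-1)\E|x-\tilde W|-o(\omega_i)\\
&\ge x+(K-1)\max\{|x|,\omega_i/2\}-o(\omega_i).
\end{align*}
By (iii), the third term of (\ref{three}) is thus eventually at least
\[\sum_i\E\left[\big(\pi_ix_i+c(|x_i|+\omega_i)\big)\one_{B_i}\right].\]
Add this to (\ref{first}) and subtract (\ref{second}). The terms $\pi_ix_i$ cancel, and the lemma follows.
\end{proof}

\subsubsection{Proof of Lemma \ref{stable}}
\begin{proof}
The statement involves only the marginals, so we assume full independence and drop the stars. Pass to a subsequence on which $\bar\mu$ and $M$ converge and $\delta\to\hat\delta$. Let $\hat p=\Pr[\hat H>0]$.

\medskip
\emph{Step 1: The limit.}
By Lemma \ref{compare}(c), applied to the $-Y_i$, the variables $H_+$ are uniformly integrable. Hence $\E[\hat H_+]=\lim\E[H_+]\ge\max\{\hat\delta,1/2\}$. So $\hat p>0$, and $r=\E[\hat H\mid\hat H>0]$ satisfies $\hat pr\ge\hat\delta$.

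The scale is $1$, so $|\mu|\ge1/2$, and (\ref{Mbounds}) gives $\hat p<1$. In particular $v=r-\hat\delta>0$. Also by (\ref{Mbounds}), $\hat p(\hat\delta+\lim\bar\mu)\le\hat\delta\le\hat pr$. Thus $\lim\bar\mu\le r-\hat\delta\le r-\hat p\lim\bar\mu$, that is,
\begin{equation}\label{mubar}
\lim\bar\mu\le\frac r{1+\hat p}.
\end{equation}

\medskip
\emph{Step 2: Caps.}
We use the cap moves of Han and Nie \cite{hn}, which grew out of Ling's induction \cite{ling}. Inequality (\ref{cap}) below and the existence of a $0$-good cap are theirs. We add a margin $\gamma$ in order to obtain stability.

For Steps 2 and 3, replace each $X_i$ by its conditional expectation on a finite partition, with total $L^1$ change $o(1)$. This keeps the means and does not increase the scale. Let $H_0=\delta-\epsilon-\sum_i(X_i-\mu_i)$, where $\epsilon\to0$ so slowly that $\Pr[H_0>0]\to\hat p$.

A \emph{cap} replaces one $X_i$ by $\min\{X_i,t\}$, where $t$ is a point of its support other than the largest. After $s$ caps, $H_0$ has become $H_s$, and we put
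\[p_s=\Pr[H_s>0],\qquad r_s=\E[H_s\mid H_s>0],\qquad v_s=r_s-\E[H_s].\]
Thus $p_0\to\hat p$, $r_0\to r$, and $v_0\to v$. By (\ref{mubar}) we may assume $r_0>\bar\mu$.

Let $\Delta_s$ be the drop in the mean at the $s$th cap, and let $z_s=v_{s-1}-v_s=\Delta_s-(r_s-r_{s-1})$. By independence,
\[p_sr_s-p_{s-1}r_{s-1}\le\E[(X_i-t)_+\one_{\{H_s>0\}}]\le\Delta_sp_s.\]
Rearranging, and using $p_{s-1}\le p_s$, we obtain
\begin{equation}\label{cap}
p_{s-1}\ge p_s(1-z_s/r_{s-1}),\qquad z_s\ge0.
\end{equation}
For $\gamma\ge0$, call the cap \emph{$\gamma$-good} if $r_s-r_{s-1}\ge\gamma\Delta_s$.

Suppose that after $s$ caps, no $\gamma$-good cap is available. Let $G=(H_s-r_s)\one_{\{H_s>0\}}$, which has mean zero. For a current variable $X_i$, let $g(y)=\E[G\mid X_i=y]+\gamma y$. For each possible cap of $X_i$ at $t$,
\[\E[(g(t)-g(X_i))\one_{\{X_i>t\}}]=p_{s+1}(r_{s+1}-r_s)-\gamma\Delta_{s+1}<0.\]
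So $\E[g(X_i)\mid X_i\ge t]$ is strictly increasing along the support of $X_i$. Consequently, for every nondecreasing $h$,
\begin{equation}\label{cov}
\Cov(h(X_i),G+\gamma X_i)\ge0,
\end{equation}
with strict inequality unless $h(X_i)$ is constant. On the other hand, $\sum_i\Cov(X_i,G)=-\E[G^2]\le0$. Taking $\gamma=0$, we see that a $0$-good cap exists until all the variables are constant. At that point $p_s=1$ and $v_s=0$.

\medskip
\emph{Step 3: The only positive value of $\hat H$ is $r$.}
Fix a small $\gamma$ with $0<\gamma<v/10$. Make $\gamma$-good caps until either none is available or the sum of the $\Delta_s$ reaches $\gamma$.

Suppose that in infinitely many instances the sum reaches $\gamma$, say at step $\sigma$. Then $r_\sigma\ge r_0+\gamma^2$. Continue with $0$-good caps to the end. Let $a_i$ be the sum of the $z_s$ over the caps applied to $X_i$. Then $0\le a_i\le\mu_i$ and $\delta+|a|=r_0+\epsilon$. Since $r_s$ is nondecreasing and $\sum_{s>\sigma}z_s=v_\sigma$, (\ref{cap}) gives
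\[p_0\ge(1+c\gamma^2v_\sigma)\prod_i(1-a_i/r_0)=(1+c\gamma^2v_\sigma)(\Pi(a)+o(1)).\]
But $\Pi(a)\ge M\ge p_0-o(1)$. Hence $v_\sigma\to0$ and $\Pi(a)=M+o(1)$.

As $\sum_{s<\sigma}z_s<\gamma$, we eventually have $z_\sigma\ge v/2$. If $X_i$ is the variable capped at step $\sigma$, then
\[\sum_{j\ne i}a_j\le\gamma+o(1),\qquad\mu_i-a_i\ge r_\sigma-r_{\sigma-1}\ge\gamma v/2.\]
So we may increase $a_i$ by $\gamma v/2$. While we do so, with $D=\delta+|a|$,
\[\frac{\partial\log\Pi}{\partial a_i}=-\frac1D+\sum_{j\ne i}\frac{a_j}{D(D-a_j)}\le-\frac1{2D}.\]
This lowers $\Pi$ by a fixed factor, and hence below $M$, which is impossible.

So in all late instances, we stop at a step $s$ with no $\gamma$-good cap, and with $\E|H_s-H_0|<\gamma$ and $0\le r_s-r_0<\gamma$. Let $Y_i'$ be the current $i$th variable minus $\mu_i$. Put $T=\gamma^{-1/2}$, which we may assume exceeds $1$ and $\bar\mu$. Summing (\ref{cov}) with the function $\min\{Y_i',T\}$ gives
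\[\E[G^2]\le-\sum_i\E[(Y_i'-T)_+G]+\gamma\sum_i\Cov(\min\{Y_i',T\},Y_i').\]
Since $-G\le r_s\one_{\{H_s>0\}}$, the first term is at most
\[r_s\sum_i\E[(Y_i'-T)_+]\Pr\Big[\delta-\sum_{j\ne i}Y_j'>T\Big]=O(1/T),\]
by Lemma \ref{compare}(a) and Markov's inequality. Capping does not increase the covariances in the second term, as one sees by writing them with an independent copy. So that term is at most $\gamma\sum_i\E[\min\{Y_i^2,T|Y_i|\}]=O(\gamma T)$.

Thus $\E[G^2]=O(\gamma^{1/2})$, with a constant independent of $\gamma$. The distance from $H_s$ to the set $(-\infty,0]\cup\{r_s\}$ is at most $|G|$. It follows that the expected distance from $\hat H$ to $(-\infty,0]\cup\{r\}$ is $O(\gamma^{1/4})$. Letting $\gamma\to0$ completes this step.

\medskip
\emph{Step 4: The thresholds.}
Return to the original marginals. Call a law \emph{gapped} if its support has a least point, and every other point of the support is larger by at least $r$. By Step 3, $-\hat H$ is gapped. If a sum of independent variables is gapped, then so is each summand, and the masses at the least points multiply.

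Order the variables by decreasing $\E[\min\{Y_i^2,|Y_i|\}]$, padding with zeros if necessary. Lemma \ref{compare}(a) then gives $\E|Y_i|=O(i^{-1/2})$. All partial sums are bounded in $L^1$. Passing to a subsequence, we may therefore assume that for each fixed $i$, both $Y_i$ and $\sum_{l>i}Y_l$ converge in law. The limit of $Y_i$ is gapped, say with least point $-\ell_i$, and any finite product of the masses at these points is at least $\hat p$.

Let $\kappa=\hat p/10$ and $\tau=(1-\kappa)r$. By (\ref{mubar}), $\lim\bar\mu\le(1-5\kappa)r$. For a cutoff $j$, set
\[\tau_i=\tau-\ell_i\quad(i\le j),\qquad\tau_i=\tau\quad(i>j).\]
For each fixed $i\le j$, the quantities $|a_i-\ell_i|$, $\E|W_i|$, and $\E[(r-J_i)_+\one_{B_i}]$ tend to $0$. Let $j\to\infty$ so slowly that their sums over $i\le j$ tend to $0$, and that $\prod_{i\le j}(1-q_i)\ge\hat p/2$.

The $Y_i$ with $i>j$ form a null array. Along a subsequence their sum converges in law, and the limit is again gapped. We apply the classical convergence theorem for such arrays \cite[Theorem 15.28]{kallenberg}. It says that the limit is infinitely divisible, with some Gaussian variance $\sigma^2$ and L\'evy measure $\nu$, that $\sum_{i>j}\Pr[Y_i\in\cdot\,]\to\nu$ vaguely away from $0$, and that
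\[\sum_{i>j}\Var(Y_i\one_{\{|Y_i|\le\tau\}})\to\sigma^2+\int_{|y|\le\tau}y^2\,d\nu\qquad\text{if }\nu(\{\pm\tau\})=0.\]
The Gaussian and compound Poisson summands of the limit must be gapped. So $\sigma=0$, and $\nu$ is supported on $[r,\infty)$. For $i>j$ we have $B_i^c=\{|Y_i|\le\tau\}$, because $\bar\mu<\tau$. Therefore
\[\sum_{i>j}\Var(W_i)\to0,\qquad\sum_{i>j}\E[(r-J_i)_+\one_{B_i}]\to0,\qquad\sum_{i>j}q_i=O(1),\]
and also $\max_{i>j}(q_i+a_i)\to0$. Combining the two ranges of $i$, we get $\omega\to0$ and $\pi=\prod_i(1-q_i)\ge c$. This gives (iii).

On the event $N=0$, which has probability $\pi$, we have $H=D-W$, and $W\to0$ in probability. So every limit point of $D$ is an atom of $\hat H$. Moreover $1\le\omega+2|a|$, so that $D\ge1/2-o(1)$. Hence $D\to r$ and $\limsup\pi\le\hat p<1$. In particular $\theta\ge1-\pi\ge c$. Condition (i) follows, since $W_i\ge-\bar\mu$ and $\tau_i+a_i\to\tau$ uniformly.

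It remains to prove the second half of (ii). We have
\[\sum_i(q_i-a_i/D)_+\le\sum_i\E[(1-J_i/D)_+\one_{B_i}]\to0.\]
Using $1+y\le e^y$ and $1-q_i\ge c$, we get
\[M\le\Pi(a)\le\pi\exp\Big(\sum_i\frac{q_i-a_i/D}{1-q_i}\Big)\le\pi\exp\Big(o(1)-\sum_i(a_i/D-q_i)_+\Big).\]
Since $\limsup\pi\le\hat p\le\lim M$, the last sum also tends to $0$.
\end{proof}

\section{Extremal examples and counterexamples}\label{examples}

\subsection{Equality in Theorems \ref{main} and \ref{feigek}}\label{bonfex}
Let $k$ be odd, and let $q_i=\mu_i/D_j$ for $i\le j$, so that $\sum_iq_i\le1$. We use the standard equality case of Bonferroni's inequality. Define a random subset $\mathcal B$ of $\{1,\ldots,j\}$, of size at most $k$, by
\[\Pr[\mathcal B=I]=\sum_{I'\supseteq I,\ |I'|\le k}(-1)^{|I'|-|I|}\prod_{i\in I'}q_i.\]
Grouped by $|I'|$, this is an alternating sum of decreasing terms, so it is nonnegative. By M\"obius inversion, $\Pr[\mathcal B\supseteq I]=\prod_{i\in I}q_i$ whenever $|I|\le k$. Hence the events $\{i\in\mathcal B\}$ are $k$-wise independent.

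Let $X_i=D_j\one_{\{i\in\mathcal B\}}$ for $i\le j$, and $X_i=\mu_i$ for $i>j$. Then $X<\E[X]+\delta$ exactly when $\mathcal B$ is empty, and this has probability $b_k(q)$. So (\ref{mainineq}) is attained.

For Theorem \ref{feigek}, the case $j=1$ gives $\delta/(1+\delta)$. Now take $j=n>k$ and $q_i=q=1/(n+\delta)$. Replace each product $q^{|I'|}$ above by $q^{|I'|}-q^{k+1}$, and give the full set probability $q^{k+1}$. The grouped terms still decrease, and the events are now $(k+1)$-wise independent. As $n\to\infty$, $\Pr[\mathcal B=\emptyset]\to d_k$.

\subsection{$7$-wise}\label{gauss}
The remaining examples use the link with the classical moment problem developed in \cite{bgp,pyy}. Suppose $N$ takes values in $\{0,\ldots,n\}$ and has the same first $k$ moments as $\Bin(n,q)$. Then the membership indicators of a uniformly random set of size $N$ are $k$-wise independent, each with mean $q$. Also, if a finitely supported law has at least $k+1$ atoms, then small changes in its atoms and in the required moments can be absorbed by adjusting $k+1$ of the masses, because a Vandermonde matrix is invertible.

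Let $\nu$ be a finitely supported law whose first $k$ moments are those of a standard normal. We claim that
\begin{equation}\label{gaussbound}
\alpha_k(\delta)\le\nu((-\infty,0))\qquad\text{for all }\delta>0.
\end{equation}
After mixing in a small multiple of the $(k+1)$-point Gauss--Hermite rule, we may assume that $\nu$ has at least $k+1$ atoms. Take $q=1/2$, and let $X_i$ be twice the $i$th indicator, so that $X-\E[X]=2N-n$. Move each atom $y$ of $\nu$ to the first possible value of $(2N-n)/\sqrt n$ that is at least $y+\delta/\sqrt n$, and adjust the masses to match the binomial moments. Letting $n\to\infty$ proves (\ref{gaussbound}).

For $k=7$ and small $\epsilon>0$, let
\[t_1=3-\epsilon,\qquad t_2=3+6/\epsilon,\qquad w_1=1-w_2=\frac6{6+\epsilon^2}.\]
Put mass $w_i/(2t_i)$ at each of $\pm\sqrt{t_i}$, and the remaining mass at $0$. The odd moments vanish, and the second, fourth, and sixth are $1$, $3$, and $15$. As $\epsilon\to0$, the mass below $0$ tends to $1/6$. This proves the first part of Theorem \ref{upper}.

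The $21$-point Gauss--Hermite rule is symmetric, matches $41$ moments, and has mass $\prod_{i=1}^{10}\frac{2i}{2i+1}>.27$ at $0$. So (\ref{gaussbound}) also gives $\alpha_{41}(\delta)<.365<d_{41}$. Some lower bound on $k$ is therefore necessary in Theorems \ref{main} and \ref{feigek}.

\subsection{$4$-wise with $\delta=1/5$}
Consider the following law, in which the decimals are exact:
\[\begin{array}{c|ccccc}
N&0&1&4&8&9\\\hline
\text{probability}&.01195&.14280&.67914&.15435&.01176
\end{array}\]
Its first four factorial moments are $4.2$, $17.64$, $74.088$, and $311.1696$, the powers of $4.2$. These are the limits of the factorial moments of $\Bin(n,q)$ with $q=4.2/n$. So for large $n$, after changing the five masses by $o(1)$, $N$ counts $4$-wise independent events $B_i$ of probability $q$.

Let $X_i=\one_{B_i^c}/(1-q)$. Then $\E[X_i]=1$ and $|X_i-1|\le1$, and
\[X-\E[X]=\frac{4.2-N}{1-q}.\]
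This is at least $1/5$ whenever $N\le4$. Therefore
\[\Pr[X<\E[X]+1/5]=\Pr[N\ge8]\longrightarrow.16611<\frac16,\]
which completes the proof of Theorem \ref{upper}.

\end{document}
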